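\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\ct}{^\complement}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Tcal}{\mathcal T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{\scshape A short proof of the ubiquity of Psi-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Bowler and Carmesin. The first says that a tame matroid whose circuits are topological circles of a locally finite graph, and whose cocircuits are bonds of that graph, is a $\Psi$-matroid. It follows from two applications of Minty's painting property.

The second says that a tame matroid can be rebuilt from its decomposition along 2-separations and the set of ends used by its circuits. It follows from a base count at a single 2-separation.
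\end{abstract}

\section{Introduction}

An infinite, locally finite graph $G$ can have many cycle matroids. One may take as circuits just the finite cycles, or all topological circles in the space $|G|$ formed by $G$ and its ends~\cite{BD}. More generally, one may choose a set $\Psi$ of ends, let circles pass only through ends in $\Psi$, and let bonds accumulate only at the other ends. When these circles and bonds are the circuits and cocircuits of a matroid, as they are for Borel $\Psi$~\cite{BC:games}, it is called a \emph{$\Psi$-matroid} of $G$.

A \emph{$G$-matroid} is any matroid on $E(G)$ in which each circuit is a topological circle and each cocircuit is a bond. A matroid is \emph{tame} if no circuit and cocircuit have infinitely many elements in common. Bowler and Carmesin showed that for tame $G$-matroids the choice of $\Psi$ is the only freedom there is.

\begin{thm}[\cite{BC}]\label{main:graph}
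Let $G$ be a locally finite graph. A matroid is a tame $G$-matroid if and only if it is a $\Psi$-matroid of $G$ for some set $\Psi$ of ends.
\end{thm}

Their other main result concerns decompositions. Aigner-Horev, Diestel and Postle~\cite{ADP} proved that a connected matroid with at least three elements has a canonical tree decomposition of adhesion~2, with torsos that are circuits, cocircuits or 3-connected. If the tree is infinite, the torsos need not determine the matroid. For a tame matroid, what is missing is again a set of ends.

\begin{thm}[\cite{BC}]\label{main:tree}
Let $\Tcal$ be the tree of torsos of a tree decomposition of adhesion~2 of a tame matroid $N$, for instance the canonical one. Then $N=M_\Psi(\Tcal)$ for some set $\Psi$ of ends of the decomposition tree.
\end{thm}

We give shorter proofs of both theorems. As in~\cite{BC}, we let $\Psi$ consist of the ends used by circuits, and the work lies in showing that a circuit $o$ and a cocircuit $b$ never share an end.

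For graphs, the proof in~\cite{BC} begins by showing that circuits can be rerouted along finite paths. It then turns $o$ into a double ray, makes this disjoint from $b$ by induction, and finally combines Ramsey's theorem with infinite circuit elimination to find a circuit meeting $b$ infinitely often. We keep two of its ideas: rerouting along a path, and joining $o$ by disjoint paths to a ray on the far side of $b$. But we need neither reduction of $o$, nor any ordering of the paths. Instead we use the painting property, a self-dual form of circuit elimination. One application shows that $o$ can change sides of $b$ only along an edge of $b$. A second application, at a shared end, gives a circuit or a cocircuit which contradicts this.

For decompositions, the proof in~\cite{BC} reduces to a ray, shows that the resulting ray of matroids is `nice', and compares $N$ with auxiliary $\Psi$-matroids whose existence comes from~\cite{BC:games}. Bowler, Carmesin and Postle~\cite{BCP} later derived the result from a reconstruction theorem for arbitrary matroids, again by way of nice rays. We use only that a circuit and a cocircuit which both cross a 2-separation must meet on each side of it.

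Sections~\ref{sec:prelim} and~\ref{sec:trees} contain definitions and standard facts. Theorem~\ref{main:tree} is proved in Section~\ref{sec:rec}, and Theorem~\ref{main:graph} in Section~\ref{sec:graph}, which depends only on Section~\ref{sec:prelim}. Section~\ref{sec:outlook} comments on the scope of the arguments. No result of~\cite{BC} is assumed.

\section{Preliminaries}\label{sec:prelim}

We follow~\cite{Diestel} for graphs and~\cite{axioms} for matroids.

\subsection{Infinite matroids}

The following two properties go back to Minty~\cite{Minty}; the labels are those of~\cite{BC:games}. The second is the painting property.

\begin{lem}\label{painting}
Every matroid $N$ satisfies the following.
\begin{itemize}
\item[\rm(O1)] No circuit meets a cocircuit in exactly one element.
\item[\rm(O2)] If $z\in W\se E(N)$, then there is a circuit $o$ with $z\in o\se W$ or a cocircuit $c$ with $c\cap W=\{z\}$.
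\end{itemize}
\end{lem}

\begin{proof}
For (O1) see~\cite{axioms}. For (O2), let $I$ be a base of $W-z$. If $I+z$ is dependent, it includes a circuit through $z$. Otherwise extend $I+z$ to a base $B$ of $N$, and let $c$ be the complement of the closure of $B-z$.
\end{proof}

As in~\cite{BC}, these properties let us recognise a matroid.

\begin{lem}\label{recognise}
Let $\Ccal$ and $\Dcal$ be sets of subsets of $E(N)$ containing all circuits and all cocircuits of $N$, respectively. If $|C\cap D|\neq1$ for all $C\in\Ccal$ and $D\in\Dcal$, then the circuits and cocircuits of $N$ are precisely the minimal nonempty members of $\Ccal$ and of $\Dcal$.
\end{lem}

\begin{proof}
No cocircuit meets a member of $\Ccal$ exactly once, so by (O2) every nonempty member of $\Ccal$ includes a circuit. Since the circuits are incomparable and belong to $\Ccal$, they are its minimal nonempty members. The claim for $\Dcal$ is dual.
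\end{proof}

\subsection{$\Psi$-matroids}

Let $G$ be a locally finite graph. Each circle and each bond lies in one component of $G$, so a $G$-matroid is a direct sum over the components. It is therefore enough to prove Theorem~\ref{main:graph} for connected $G$, which we assume from now on. Then $|G|$ is compact and Hausdorff, and both sides of any bond induce connected subgraphs.

For an end $\omega$ and a finite vertex set $S$, write $C(S,\omega)$ for the component of $G-S$ containing tails of the rays in $\omega$. Then $\omega$ lies in the closure of a set of vertices or edges if and only if every $C(S,\omega)$ contains a member of that set. A connected subgraph with $\omega$ in its closure includes a ray in $\omega$: apply the star--comb lemma~\cite[Lemma~8.2.2]{Diestel} to a sequence of its vertices converging to $\omega$.

A \emph{circle} is a homeomorphic copy of $S^1$ in $|G|$. An \emph{arc} is a copy of $[0,1]$, and our arcs always have vertices or ends as their endpoints. Each circle or arc is the closure of the union of the edges it includes~\cite[\S8.5]{Diestel}, and we identify it with this edge set. In particular, every end on it is a limit of its vertices, and every vertex on a circle is incident with exactly two of its edges. No circle is properly included in another. We write $V(L)$ for the set of vertices on $L$.

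Let $\Psi$ be a set of ends, with complement $\Psi\ct$. A \emph{$\Psi$-circuit} is a circle all of whose ends are in $\Psi$. A \emph{$\Psi\ct$-bond} is a bond whose closure avoids $\Psi$. The $\Psi$-matroid $M_\Psi(G)$, if it exists, has exactly these as its circuits and cocircuits.

We need a form of the jumping arc lemma~\cite[Lemma~8.5.3]{Diestel}.

\begin{lem}\label{jump}
An arc meeting both sides of a cut $b$ contains an edge of $b$ or an end in the closure of $b$. Hence a circle meeting both sides contains two edges of $b$ or an end in the closure of $b$.
\end{lem}

\begin{proof}
An arc with no edge in $b$ is covered by the closures of the subgraphs induced by the two sides. If it meets both, then by connectedness it contains a point common to both. This point is an end $\omega$ for which every $C(S,\omega)$ meets both sides, and so contains an edge of $b$. For a circle, consider its two arcs between a pair of vertices on opposite sides.
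\end{proof}

\begin{lem}\label{finitebond}
For distinct edges $e,e'$ of a circle $o$, some finite bond meets $o$ in exactly $e$ and $e'$.
\end{lem}

\begin{proof}
By~\cite[Theorem~2]{BD}, the circles and the finite bonds are the circuits and cocircuits of a matroid. In that matroid, apply (O2) to $e\in o-e'$, and then (O1).
\end{proof}

\section{Trees of matroids}\label{sec:trees}

Here we recall the notions from~\cite{ADP,BC:games} that occur in Theorem~\ref{main:tree}.

\begin{dfn}
A \emph{tree of matroids} $\Tcal=(T,M)$, always of overlap~1, has a matroid $M(t)$ at each node $t$ of a tree $T$. The matroids at adjacent nodes $t,u$ share a single \emph{dummy} element $e(tu)$; otherwise their ground sets are disjoint. Dualising every $M(t)$ gives $\Tcal^*$.

A \emph{precircuit} is a subtree $S$ of $T$ with a circuit $o(t)$ of $M(t)$ for each $t\in S$, such that the dummy elements in $o(t)$ are the $e(tu)$ with $tu\in E(S)$. Its \emph{underlying set} consists of the non-dummy elements of all the $o(t)$. It is a \emph{$\Psi$-precircuit} if every ray in $S$ belongs to an end in $\Psi$.

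We write $N=M_\Psi(\Tcal)$ if the circuits of $N$ are the minimal nonempty underlying sets of $\Psi$-precircuits of $\Tcal$, and its cocircuits are the minimal nonempty underlying sets of $\Psi\ct$-precircuits of $\Tcal^*$.
\end{dfn}

\begin{lem}[\cite{BC:games}]\label{orth}
The underlying sets of a $\Psi$-precircuit $(S,o)$ of $\Tcal$ and a $\Psi\ct$-precircuit $(S',b)$ of $\Tcal^*$ cannot meet in exactly one element.
\end{lem}

\begin{proof}
Suppose they do, in an element of $M(t_0)$. Applying (O1) to $o(t)$ and $b(t)$, we see that in the tree $S\cap S'$ the node $t_0$ has degree at least~1 and all other nodes have degree at least~2. So $S\cap S'$ includes a ray, whose end lies in both $\Psi$ and $\Psi\ct$.
\end{proof}

Let $(X,Y)$ be a partition of $E(N)$. Choose bases $B_X$ of $X$ and $B_Y$ of $Y$, and a base $B\se B_X\cup B_Y$ of $N$. The number $|(B_X\cup B_Y)\sm B|\in\mathbb N\cup\{\infty\}$ is independent of these choices~\cite{BW}. If it is~1 and $|X|,|Y|\geq2$, then $(X,Y)$ is a \emph{2-separation}. A set \emph{crosses} $(X,Y)$ if it meets both $X$ and $Y$.

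\begin{dfn}
Let $T$ be a tree, and partition $E(N)$ into possibly empty sets $E_t$, one for each node. For an edge $tu$, let $E_{t\to u}$ be the union of the $E_v$ over the component of $T-tu$ containing $u$. We have a \emph{tree decomposition of adhesion~2} if every $(E_{t\to u},E_{u\to t})$ is a 2-separation.

The \emph{torso} $M(t)$ has ground set $E_t\cup\{e(tu):tu\in E(T)\}$. Its circuits are the sets
\[
\hat o(t)=(o\cap E_t)\cup\{e(tu): o\cap E_{t\to u}\neq\emptyset\},
\]
where $o$ runs over the circuits of $N$ included in none of the sets $E_{t\to u}$.
\end{dfn}

The torsos are matroids, so they form a tree of matroids $\Tcal$. The same partition is a tree decomposition of adhesion~2 of $N^*$, and its tree of torsos is $\Tcal^*$. For these facts see~\cite[\S\S4,\,8]{ADP}, where $N$ is connected, and~\cite[\S2]{BCP}.

For nonempty $F\se E(N)$, let $S_F$ be the smallest subtree containing all $t$ with $F\cap E_t\neq\emptyset$. Its edges correspond to the separations crossed by $F$. Thus each circuit $o$ is the underlying set of the precircuit $(S_o,\hat o)$ of $\Tcal$. Dually, each cocircuit $b$ is the underlying set of a precircuit $(S_b,\hat b)$ of $\Tcal^*$.

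\section{Reconstruction}\label{sec:rec}

For finite matroids, the next lemma is a familiar property of 2-sums. Its proof is a base count of the kind used in~\cite[\S3]{ADP} to compare two circuits.

\begin{lem}\label{twosep}
If a circuit $o$ and a cocircuit $b$ of a matroid $N$ both cross a 2-separation $(X,Y)$, then $o\cap b$ meets $X$.
\end{lem}

\begin{proof}
Suppose not. The proper subsets $o\cap X$ and $o\cap Y$ of $o$ are independent. Extend $o\cap Y$ to a base $B_Y$ of $Y$. Extend $o\cap X$ to a base $I$ of $X\sm b$, and $I$ to a base $B_X$ of $X$. By (O1), $I$ spans no element of $b\cap X$, so $I\neq B_X$.

As $b\cap X$ is a proper subset of a cocircuit, its complement $(X\sm b)\cup Y$ spans $N$. Hence $I\cup B_Y$ includes a base $B$ of $N$. It also includes the circuit $o$, so
\[
B\subsetneq I\cup B_Y\subsetneq B_X\cup B_Y.
\]
This is impossible for a 2-separation.
\end{proof}

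\begin{proof}[Proof of Theorem~\ref{main:tree}]
Let $o$ be a circuit and $b$ a cocircuit. If $S_o$ and $S_b$ have a common end, they share a ray $t_1t_2\ldots$. By Lemma~\ref{twosep}, $o\cap b$ meets each of the sets $E_{t_i\to t_{i+1}}$. These sets decrease and have empty intersection, so $o\cap b$ is infinite, contrary to tameness.

Now let $\Psi$ consist of the ends of the subtrees $S_o$, over all circuits $o$. Each $(S_o,\hat o)$ is a $\Psi$-precircuit of $\Tcal$, and by the above each $(S_b,\hat b)$ is a $\Psi\ct$-precircuit of $\Tcal^*$. Lemmas~\ref{orth} and~\ref{recognise} give $N=M_\Psi(\Tcal)$.
\end{proof}

\section{Every tame $G$-matroid is a $\Psi$-matroid}\label{sec:graph}

Let $N$ be a tame $G$-matroid. Until the proof of Theorem~\ref{main:graph}, circuits and cocircuits are those of $N$. We first show that an arc within a circuit cannot jump across a cocircuit, even at an end.

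\begin{lem}\label{nojump}
Let $o$ be a circuit and $b$ a cocircuit. If an arc $L\se o$ has no edge in $b$, then $V(L)$ lies on one side of $b$.
\end{lem}

\begin{proof}
Suppose not. As both sides of $b$ are connected, some finite path $P$ between two vertices of $L$ has exactly one edge in $b$. A shortest such $P$ meets $L$ only in its endvertices $u$ and $v$. Shorten $L$ so that it runs from $u$ to $v$. Then $L\cup P$ is a circle meeting $b$ exactly once.

If $o\sm L$ is a single edge, put $D=\emptyset$. Otherwise, Lemma~\ref{finitebond} gives a finite bond meeting $o$ in just the edges of $o\sm L$ at $u$ and $v$. By Lemma~\ref{jump}, it has $V(L)$ on one side and $V(o)\sm V(L)$ on the other; let $D$ be the latter side.

Every component $K$ of $G[D]-V(P)$ sends an edge to $P$, since $G[D]$ is connected and contains a neighbour of $u$. Form $H$ from $P$ by adding each such $K$ together with \emph{one} edge from $K$ to $P$. Then $H$ is a connected graph that has no edge in $L$ and contains both endvertices of every edge of $o\sm L$. Apply (O2) to $W=L\cup E(H)$ and an edge $z\in L$.

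Suppose we get a circuit $o'$ with $z\in o'\se W$. For each $K$, the edges of $G$ leaving $K$ form a finite cut, as each of them leaves $D$ or is incident with $P$. Only one of them is in $W$, and $z$ lies outside $K$, so $o'$ avoids $K$ by Lemma~\ref{jump}. Hence $o'$ is the circle $L\cup P$, and $o'$ and $b$ violate (O1).

Suppose instead we get a cocircuit $c$ with $c\cap W=\{z\}$. The connected graph $H$ has no edge in $c$, so it lies on one side of $c$. Hence $c$ avoids $o\sm L$, and $o\cap c=\{z\}$ violates (O1).
\end{proof}

\begin{cor}\label{oneside}
Let $o$ be a circuit, $\omega$ an end on $o$, and $b$ a cocircuit. Then all vertices of $o$ sufficiently close to $\omega$ lie on the same side of $b$.
\end{cor}

\begin{proof}
Since $o\cap b$ is finite, some arc of $o$ with $\omega$ in its interior has no edge in $b$. This arc is a neighbourhood of $\omega$ in $o$, and Lemma~\ref{nojump} applies to it.
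\end{proof}

\begin{lem}\label{noend}
No end lies in the closures of both a circuit $o$ and a cocircuit $b$.
\end{lem}

\begin{proof}
Suppose that $\omega$ does. By Corollary~\ref{oneside}, we can name the sides of $b$ as $A$ and $B$ so that the vertices of $o$ near $\omega$ lie in $A$. The connected graph $G[B]$ has $\omega$ in its closure, so it includes a ray in $\omega$, and some tail of this ray avoids $V(o)$. Join that tail to $V(o)$ by a shortest path. This yields a ray $R\in\omega$ with a tail in $B$, whose first vertex $t$ is its only vertex on $o$. Let $z$ be the first edge of $R$, and note that $z\notin o$.

Every $C(S,\omega)$ meets both $R$ and $V(o)$. So we can successively choose disjoint $R$--$V(o)$ paths $P_1,P_2,\ldots$ avoiding $t$, whose last vertices $t_i$ converge to $\omega$. One of the two $t$--$\omega$ arcs in $o$ contains infinitely many $t_i$. Keep only the corresponding paths, and let $L$ be the \emph{other} arc. Apply (O2) to $z$ and the edge set $W$ of
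\[
L\cup R\cup\bigcup_i P_i .
\]

Suppose we get a circuit $o'$ with $z\in o'\se W$. Each $P_i$ meets the rest of $W$ only in its first vertex, and $o'$ has no vertex of degree~1, so $o'$ uses no edge of any $P_i$. Hence $o'$ is the circle formed by $L$ and $R$. But near $\omega$ the vertices of $L$ lie in $A$ and those of $R$ lie in $B$. This contradicts Corollary~\ref{oneside} for $o'$ and $b$.

Suppose instead we get a cocircuit $c$ with $c\cap W=\{z\}$. By Lemma~\ref{nojump}, $V(L)$ lies on the side of $c$ containing $t$. The connected graph $(R-t)\cup\bigcup_iP_i$ has no edge in $c$ and contains the other endvertex of $z$, so it lies on the other side. Both $V(L)$ and the $t_i$ accumulate at $\omega$. This contradicts Corollary~\ref{oneside} for $o$ and $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:graph}]
Given a tame $G$-matroid $N$, let $\Psi$ be the set of ends lying on its circuits. These circuits are $\Psi$-circuits, and by Lemma~\ref{noend} the cocircuits of $N$ are $\Psi\ct$-bonds. By Lemma~\ref{jump}, a $\Psi$-circuit and a $\Psi\ct$-bond never have exactly one common edge. Since circles are pairwise incomparable, as are bonds, Lemma~\ref{recognise} gives $N=M_\Psi(G)$.

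Conversely, a $\Psi$-matroid is a $G$-matroid by definition. If a $\Psi$-circuit and a $\Psi\ct$-bond had infinitely many common edges, then by compactness these would accumulate at an end, which would lie in both $\Psi$ and $\Psi\ct$. So every $\Psi$-matroid is tame.
\end{proof}

\section{Outlook}\label{sec:outlook}

Tameness is invoked at just one point in each argument: in the first paragraph of the proof of Theorem~\ref{main:tree}, and in Corollary~\ref{oneside}. In particular, Lemma~\ref{nojump} holds for all $G$-matroids, just as Lemma~\ref{twosep} holds for all matroids.

Bowler and Carmesin~\cite{BC} also prove a variant of Theorem~\ref{main:tree} that starts from a nice tree of matroids rather than from a decomposition of $N$, and they conjecture an analogue for trees of finite representable matroids of arbitrary overlap. We have not addressed these. To carry the argument of Section~\ref{sec:graph} over to larger overlap, one would need a substitute for the paths $P_i$, which no circuit in $W$ can use but which constrain every cocircuit avoiding them.

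\begin{thebibliography}{9}

\bibitem{ADP}
E.~Aigner-Horev, R.~Diestel and L.~Postle.
The structure of 2-separations of infinite matroids.
\emph{J. Combin. Theory Ser. B} 116 (2016). arXiv:1201.1135.

\bibitem{BC:games}
N.~Bowler and J.~Carmesin.
Infinite matroids and determinacy of games.
arXiv:1301.5980, 2013.

\bibitem{BC}
N.~Bowler and J.~Carmesin.
The ubiquity of Psi-matroids.
arXiv:1304.6973, 2013.

\bibitem{BCP}
N.~Bowler, J.~Carmesin and L.~Postle.
Reconstruction of infinite matroids from their 3-connected minors.
\emph{European J. Combin.} 67 (2018). arXiv:1606.04235.

\bibitem{BD}
H.~Bruhn and R.~Diestel.
Infinite matroids in graphs.
\emph{Discrete Math.} 311 (2011). arXiv:1011.4749.

\bibitem{axioms}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan.
Axioms for infinite matroids.
\emph{Adv. Math.} 239 (2013). arXiv:1003.3919.

\bibitem{BW}
H.~Bruhn and P.~Wollan.
Finite connectivity in infinite matroids.
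\emph{European J. Combin.} 33 (2012).

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}, 4th edition. Springer, 2010.

\bibitem{Minty}
G.~J.~Minty.
On the axiomatic foundations of the theories of directed linear graphs, electrical networks and network-programming.
\emph{J. Math. Mech.} 15 (1966).

\end{thebibliography}

\end{document}
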